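\documentclass[12pt,centertags,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}
\usepackage[a4paper,width=16.2cm,top=3cm,bottom=3cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\vol}{vol}
\newcommand{\ddc}{dd^c}
\newcommand{\DSH}{{\rm DSH}}
\newcommand{\Fc}{\mathscr{F}}
\newcommand{\norm}[1]{\lVert#1\rVert}

\title[Volumes and regularity of the equilibrium measure]{A volume argument for the regularity of the equilibrium measure of a meromorphic correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dinh and Wu proved that the equilibrium measure of a meromorphic correspondence with dominant topological degree on a compact K\"ahler manifold has a $\log^\gamma$-continuous super-potential. We give a short proof of their theorem, based on an elementary bound for the volume of the image of a small set.
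\end{abstract}

\maketitle

\noindent {\bf Classification AMS 2020}: 32H50, 37F05, 32U40.

\section{Introduction}\label{sec-intro}

Throughout, $(X,\omega)$ is a compact K\"ahler manifold of dimension $k$ with $\int_X\omega^k=1$. Volumes of sets and the norm $\norm{\cdot}_{L^1}$ refer to the probability measure $\omega^k$. The mass of a positive $(j,j)$-current $T$ is $\norm{T}:=\int_XT\wedge\omega^{k-j}$.

Let $\pi_1,\pi_2$ be the projections of $X\times X$ onto its factors. Consider a finite sum $\Gamma$ of irreducible $k$-dimensional analytic subsets of $X\times X$, repetitions allowed, each of which is mapped onto $X$ by both projections. It is the \textit{graph} of a \textit{meromorphic correspondence} $f$, which acts on subsets of $X$ by
$$f(E):=\pi_2\big(\pi_1^{-1}(E)\cap\Gamma\big)\quad\text{and}\quad f^{-1}(E):=\pi_1\big(\pi_2^{-1}(E)\cap\Gamma\big),$$
and on smooth forms by $f^*(\alpha):=(\pi_1)_*(\pi_2^*(\alpha)\wedge[\Gamma])$. The graph of the iterate $f^n$ is the closure of the graph obtained by composing the local branches of $f$ at generic points, with multiplicities. The \textit{dynamical degrees} of $f$ are
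$$d_j:=\lim_{n\to\infty}\norm{(f^n)^*(\omega^j)}^{1/n}\quad\text{for}\quad 0\leq j\leq k.$$
Counted with multiplicity, a generic point has $d_0$ images and $d_k$ preimages.

\medskip

A function on $X$, not identically $-\infty$, is \textit{quasi-p.s.h.}\ if it is locally the sum of a plurisubharmonic function and a smooth function. Such a function $u$ is \textit{$\omega$-p.s.h.}\ if $\ddc u\geq-\omega$. Differences of quasi-p.s.h.\ functions are called \textit{d.s.h.} Up to equality outside pluripolar sets, they form a vector space $\DSH(X)$ with the norm
$$\norm{\phi}_\DSH:=\Big|\int_X\phi\,\omega^k\Big|+\inf\norm{T^\pm}.$$
Here $T^\pm$ range over the positive closed $(1,1)$-currents with $\ddc\phi=T^+-T^-$. Note that $\norm{T^+}=\norm{T^-}$ by Stokes' formula.

When $d_k>d_{k-1}$, Dinh and Sibony \cite{DS} showed that $d_k^{-n}(f^n)^*(\omega^k)$ tends to a probability measure $\mu$, the \textit{equilibrium measure} of $f$. It satisfies $f^*(\mu)=d_k\mu$, and quasi-p.s.h.\ functions are $\mu$-integrable. See also Guedj \cite{Guedj-ergodic} for rational maps. The linear form $\phi\mapsto\int_X\phi\,d\mu$ on $\DSH(X)$ is the \textit{super-potential} of $\mu$. The purpose of this note is to give a simple proof of the following result on its modulus of continuity. We write $\log^\star t:=1+|\log t|$.

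\begin{theorem}[Dinh--Wu \cite{DW}]\label{main-theorem}
Suppose that $f$ is a meromorphic correspondence on $X$ with $d_k>d_{k-1}$, and let $\mu$ be its equilibrium measure. There exists $\gamma>0$ with the following property. For each bounded set $\Fc\subset\DSH(X)$, one can find $c>0$ such that
$$\Big|\int_X\phi\,d\mu-\int_X\psi\,d\mu\Big|\leq c\big(\log^\star\norm{\phi-\psi}_{L^1}\big)^{-\gamma}\quad\text{for all}\quad\phi,\psi\in\Fc.$$
\end{theorem}

The main step in \cite{DW} is to show that $f_*$ is H\"older continuous for the $L^1$-distance on bounded subsets of $\DSH(X)$. The super-potential is then expanded as a series in the iterates of this operator, and the series is estimated term by term. Luo and Vergamini \cite{LV} have obtained the same regularity for Green currents of holomorphic correspondences, again from H\"older estimates and an expansion of the super-potential.

Our argument follows a set under iteration. If $\norm{\varphi}_{L^1}=t$ is small, then $|\varphi|\leq\sqrt t$ outside a set $E$ of volume at most $\sqrt t$. The images $f^n(E)$ miss half of $X$ up to a time $n$ of order $\log|\log t|$. At a point of that half, the average of $\varphi$ over the preimages by $f^n$ is at most $\sqrt t$ in modulus. These averages approach $\int_X\varphi\,d\mu$ exponentially fast in $L^1$, and the theorem follows. In this way we need neither the H\"older continuity of $f_*$ nor the series. Nor do we use the exponential integrability of quasi-p.s.h.\ functions, the \L ojasiewicz inequality or the regularization of currents, all of which enter the proof in \cite{DW}. As in that paper, we rely on resolution of singularities and on the basic properties of $\DSH(X)$ and $\mu$ from \cite{DS}.

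What is new is the way the two lemmas below are combined. The lemmas themselves are essentially known, and we include their proofs. Lemma \ref{lem-equi} is an instance of the $\ddc$-method of \cite{DS}. Lemma \ref{lem-vol} is a version for sets of the fact that surjective holomorphic maps push volume forms forward to $L^{1+\epsilon}$ densities, see \cite{DF,EGZ}. The time scale $\log|\log t|$ already appears in \cite{DW}. Volume estimates in the other direction, bounding $\vol f^n(E)$ from below, are a classical tool in the study of Green currents, see \cite{FJ,Guedj-volume} and the references there.

\medskip

Section \ref{sec-push} deals with averages of d.s.h.\ functions over preimages. Section \ref{sec-proof} contains the volume bound and the proof of Theorem \ref{main-theorem}.

\section{Push-forward of d.s.h.\ functions}\label{sec-push}

Let $f$ and $\mu$ be as in Theorem \ref{main-theorem}. For $n\geq0$, desingularize each component of the graph of $f^n$, and let $Y_n$ be the disjoint union of the resulting compact manifolds, each repeated according to its multiplicity. The projections $\pi_1,\pi_2$ induce holomorphic maps $p_n,q_n:Y_n\to X$. They are surjective on every component of $Y_n$, and are coverings of degrees $d_0^n$ and $d_k^n$ over the complement of a proper analytic subset of $X$.

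The operator $\Lambda:=d_k^{-1}f_*$ averages a function over the preimages of a point. Thus, for $y$ outside a proper analytic set, and counting multiplicities,
\begin{equation}\label{eq-average}
\Lambda^n\phi(y)=d_k^{-n}\sum_{x\in f^{-n}(y)}\phi(x)=d_k^{-n}(q_n)_*(\phi\circ p_n)(y).
\end{equation}

We use three standard facts from \cite[Sections 2 and 5]{DS}, in which $c_0>0$ is a constant independent of $\phi$.
\begin{enumerate}
\item[(a)] If $\norm{\phi}_\DSH\leq1$, then $\phi=c_0(u-v)$ for some $\omega$-p.s.h.\ functions $u$ and $v$.
\item[(b)] The measure $\mu$ vanishes on pluripolar sets, including proper analytic sets, and $\norm{\phi}_{L^1}+\big|\int_X\phi\,d\mu\big|\leq c_0\norm{\phi}_\DSH$ for $\phi\in\DSH(X)$.
\item[(c)] If $\phi$ is d.s.h., so is $\Lambda\phi$, and $\int_X\Lambda\phi\,d\mu=\int_X\phi\,d\mu$. This identity expresses the invariance $f^*(\mu)=d_k\mu$.
\end{enumerate}

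If $\phi$ is d.s.h.\ and $\ddc\phi=T^+-T^-$ with $T^\pm$ positive and closed, then
\begin{equation}\label{eq-poincare}
\Big\|\phi-\int_X\phi\,d\mu\Big\|_{L^1}\leq c_0\norm{T^-}.
\end{equation}
Indeed, adding a constant to $\phi$ changes neither side, so we may assume that $\int_X\phi\,\omega^k=0$. Then $\norm{\phi}_\DSH\leq\norm{T^-}$ and (b) applies.

From now on, $\lambda$ is a fixed number with $d_{k-1}/d_k<\lambda<1$.

\begin{lemma}\label{lem-equi}
There is a constant $c_1>0$ such that for all $\phi\in\DSH(X)$ and $n\geq0$,
$$\Big\|\Lambda^n\phi-\int_X\phi\,d\mu\Big\|_{L^1}\leq c_1\lambda^n\norm{\phi}_\DSH.$$
\end{lemma}

\begin{proof}
By (a) and linearity, it suffices to show that the left-hand side is $O(\lambda^n)$, uniformly for $\omega$-p.s.h.\ functions $\phi$. For such a function, $\phi\circ p_n$ is quasi-p.s.h.\ on each component of $Y_n$, and $\ddc(\phi\circ p_n)\geq-p_n^*(\omega)$. Hence the currents
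$$T^+:=d_k^{-n}(q_n)_*\big(p_n^*(\omega)+\ddc(\phi\circ p_n)\big)\quad\text{and}\quad T^-:=d_k^{-n}(q_n)_*\big(p_n^*(\omega)\big)$$
are positive and closed, and $\ddc(\Lambda^n\phi)=T^+-T^-$ by \eqref{eq-average}. The current $T^-$ does not depend on $\phi$, and the definition of $d_{k-1}$ gives
$$\norm{T^-}=d_k^{-n}\int_{Y_n}p_n^*(\omega)\wedge q_n^*(\omega^{k-1})=d_k^{-n}\norm{(f^n)^*(\omega^{k-1})}=O(\lambda^n).$$
We conclude by applying \eqref{eq-poincare} to $\Lambda^n\phi$, which has the same $\mu$-integral as $\phi$ by (c).
\end{proof}

\section{Proof of the main theorem}\label{sec-proof}

We first bound the speed at which a small set can spread. If $E\subset X$ is Lebesgue measurable, so is $f^n(E)=q_n(p_n^{-1}(E))$, because $p_n$ and $q_n$ are finite coverings outside closed sets of measure zero. Moreover,
\begin{equation}\label{eq-inclusion}
f^{n+1}(E)\subset f^n(f(E)).
\end{equation}
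Indeed, the set of pairs $(x,y)$ with $y\in f^n(f(x))$ is compact and contains a dense subset of the graph of $f^{n+1}$.

\begin{lemma}\label{lem-vol}
There is a constant $A>1$ such that for all measurable $E\subset X$ and $n\geq0$,
$$\vol E\leq2^{-A^n}\quad\Longrightarrow\quad\vol f^n(E)\leq1/2.$$
\end{lemma}

\begin{proof}
Write $Y,p,q$ for $Y_1,p_1,q_1$. Choose a smooth volume form $\Omega$ on $Y$ with $q^*(\omega^k)\leq\Omega$, and define the function $J\geq0$ by $p^*(\omega^k)=J\Omega$.

We have $\int_YJ^{-\epsilon}\,\Omega<\infty$ for all small $\epsilon>0$. As $Y$ is compact, it is enough to check this near a zero of $J$. There, $J$ is comparable to $|h|^2$, where $h\not\equiv0$ is the holomorphic Jacobian of $p$. By the Weierstrass preparation theorem, in suitable coordinates $(z',z_k)$, the function $h$ is a unit times a monic polynomial in $z_k$, with roots $a_1(z'),\ldots,a_m(z')$. So $|h|^{-1/m}$ is at most a constant times $\sum_j|z_k-a_j(z')|^{-1}$. The integral of this sum in $z_k$ over a disc is bounded independently of $z'$. By Fubini's theorem, $J^{-\epsilon}$ is integrable near the given point for $\epsilon\leq1/(2m)$.

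Fix such an $\epsilon$ for $Y$, and put $\theta:=\epsilon/(1+\epsilon)$ and $F:=p^{-1}(E)$. Then $f(E)=q(F)$ and $\int_FJ\,\Omega=d_0\vol E$. H\"older's inequality, applied to $1=J^\theta\cdot J^{-\theta}$, gives
$$\vol f(E)\leq\int_Fq^*(\omega^k)\leq\int_F\Omega\leq\Big(\int_FJ\,\Omega\Big)^\theta\Big(\int_YJ^{-\epsilon}\,\Omega\Big)^{1-\theta}=c_2(\vol E)^\theta,$$
with $c_2$ independent of $E$. Choose $A>1$ so large that $c_2s^{A\theta}\leq s$ for all $0<s\leq1/2$. Then $\vol E\leq2^{-A^{n+1}}$ implies $\vol f(E)\leq2^{-A^n}$. The lemma is trivial for $n=0$, and now follows from \eqref{eq-inclusion} by induction on $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-theorem}]
Define $\gamma>0$ by $\lambda=A^{-\gamma}$. This number does not depend on $\Fc$. Let $M$ be the diameter of $\Fc$ in $\DSH(X)$. Given $\phi,\psi\in\Fc$, put
$$\varphi:=\phi-\psi,\qquad t:=\norm{\varphi}_{L^1},\qquad I:=\int_X\varphi\,d\mu.$$
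If $t=0$, then $\varphi=0$ in $\DSH(X)$, since quasi-p.s.h.\ functions which agree almost everywhere are equal. By (b), both $t$ and $|I|$ are at most $c_0M$, so the case $t>1/4$ is settled by taking $c$ large. We may therefore assume that there is an integer $n\geq0$ with
$$4^{-A^{n+1}}<t\leq4^{-A^n}.$$

Let $E$ be the complement of $\{|\varphi|\leq\sqrt t\}$ in $X$. Markov's inequality gives $\vol E\leq\sqrt t\leq2^{-A^n}$. By Lemma \ref{lem-vol}, the set $G:=X\setminus f^n(E)$ has volume at least $1/2$. A point of $G$ has no preimage by $f^n$ in $E$. So \eqref{eq-average} shows that $|\Lambda^n\varphi|\leq\sqrt t$ almost everywhere on $G$, and hence
$$|I|\leq\sqrt t+|\Lambda^n\varphi-I|\quad\text{almost everywhere on } G.$$
Averaging this inequality over $G$ and using Lemma \ref{lem-equi}, we obtain
$$|I|\leq\sqrt t+2\norm{\Lambda^n\varphi-I}_{L^1}\leq\sqrt t+2c_1M\lambda^n.$$

The choice of $n$ gives $\log^\star t\leq3A^{n+1}$, so that $\lambda^n=A^{-n\gamma}\leq(3A)^\gamma(\log^\star t)^{-\gamma}$. Also, $\sqrt t\,(\log^\star t)^\gamma$ is bounded on $(0,1]$. Thus $|I|\leq c(\log^\star t)^{-\gamma}$ with $c$ independent of $\phi$ and $\psi$, as required.
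\end{proof}

\begin{thebibliography}{9}

\bibitem{DF}
E.~Di Nezza and C.~Favre, Regularity of push-forward of Monge--Amp\`ere measures, \textit{Ann. Inst. Fourier} \textbf{68} (2018), no.~7, 2965--2979.

\bibitem{DS}
T.-C.~Dinh and N.~Sibony, Distribution des valeurs de transformations m\'eromorphes et applications, \textit{Comment. Math. Helv.} \textbf{81} (2006), 221--258.

\bibitem{DW}
T.-C.~Dinh and H.~Wu, Regularity of the equilibrium measure for meromorphic correspondences, \textit{Anal. Math. Phys.} \textbf{13} (2023); arXiv:2301.12786.

\bibitem{EGZ}
P.~Eyssidieux, V.~Guedj and A.~Zeriahi, Convergence of weak K\"ahler--Ricci flows on minimal models of positive Kodaira dimension, arXiv:1604.07001.

\bibitem{FJ}
C.~Favre and M.~Jonsson, Brolin's theorem for curves in two complex dimensions, \textit{Ann. Inst. Fourier} \textbf{53} (2003), no.~5, 1461--1501.

\bibitem{Guedj-volume}
V.~Guedj, Decay of volumes under iteration of meromorphic mappings, \textit{Ann. Inst. Fourier} \textbf{54} (2004), no.~7, 2369--2386.

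\bibitem{Guedj-ergodic}
V.~Guedj, Ergodic properties of rational mappings with large topological degree, \textit{Ann. of Math.} \textbf{161} (2005), 1589--1607.

\bibitem{LV}
M.~Luo and M.~Vergamini, Green currents of holomorphic correspondences on compact K\"ahler manifolds, arXiv:2603.06093.

\end{thebibliography}

\end{document}
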